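\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\newcommand{\R}{\mathbf R}\newcommand{\Z}{\mathbf Z}
\newcommand{\e}{\varepsilon}\newcommand{\om}{\omega}\newcommand{\la}{\lambda}
\newcommand{\A}{\mathcal A}\newcommand{\E}{\mathcal E}\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}\newcommand{\V}{\mathcal V}\newcommand{\II}{\mathcal I}
\newcommand{\DD}{\mathcal D}\newcommand{\fa}{\mathfrak a}\newcommand{\one}{\mathbf 1}
\newcommand{\soft}{{\rm soft}}\newcommand{\homo}{{\rm hom}}
\newcommand{\wts}{\xrightharpoonup{2}}\newcommand{\sts}{\xrightarrow{2}}
\newcommand{\Hlim}{{\rm H}\mbox{-}\lim}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
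\numberwithin{equation}{section}

\begin{document}
\title{\sc High-contrast convolution type operators in general random media: homogenisation and a sharp threshold for spectral convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study symmetric convolution type operators with double porosity scaling in stationary ergodic media. We prove almost sure two-scale resolvent convergence without any ellipticity, connectivity or other geometric hypothesis. In bounded Lipschitz domains we characterise the limiting spectrum under a moment condition of order $d/2$ on local Poincar\'e constants. The condition allows soft regions of arbitrary size and shape, and its order is optimal.

When the stiff component is a union of balls centred at Poisson points of intensity $\rho$, the limiting spectrum undergoes a phase transition. For a kernel decaying like $\exp(-\gamma|\xi|^d)$, the spectra converge to the spectrum of the two-scale operator if $\gamma<2\rho|B_1|/d$, and to the whole half-line if $\gamma>2\rho|B_1|/d$. In the second case we find the exact growth exponent of the number of spurious eigenvalues.
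\end{abstract}

\tableofcontents

\section{Introduction}

We consider convolution type operators in a medium with microstructure of size $\e$, in which some pairs of points (the stiff ones) interact with strength of order one and the others with strength $\e^2$. For periodic media with a uniformly connected stiff component, Cherdantsev, Piatnitski and Vel\v{c}i\'c \cite{CPV} found the two-scale limit operator, expressed its spectrum through Zhikov's $\beta$-function, and compared it with the limit of the spectra. Their analysis rests on a uniformly bounded extension operator. A medium as simple as a union of randomly placed balls admits no such operator, since it has arbitrarily large holes and arbitrarily isolated stiff grains. We determine which parts of the theory survive in such media.

Our first result is that homogenisation itself needs no geometric assumption. For every stationary ergodic pair of bounded stiff and soft coefficients, the resolvents converge in the two-scale sense, in the whole space and in bounded Lipschitz domains. The stiff interactions may split the medium into finite clusters and any number of infinite ones. The limit operator is given by a single formula in all cases.

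Convergence of the spectra is sensitive to rare configurations, and does need a hypothesis. Our second result shows that a moment of order $d/2$ of a local Poincar\'e constant is enough. The limiting spectrum then consists of the homogenised eigenvalues and the limiting spectrum of the soft component. This applies, for example, to every stiff set with finite range of dependence if the kernel decays at most exponentially.

Our third result locates the point at which this description fails. In a Poisson medium, either the Hausdorff limit of the spectra equals the spectrum of the limit operator, in every bounded Lipschitz domain, or weakly attached grains fill all the gaps. For the kernel $\exp(-|\xi|^2/b^2)$ in the plane, the first alternative holds if $\pi\rho b^2>1$. The second holds if $\pi\rho b^2<1$, and each interval above the soft spectrum then contains $\e^{-2(1-\pi\rho b^2)+o(1)}$ eigenvalues. For compactly supported kernels the gaps are filled at every intensity.

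Homogenisation of convolution type operators of moderate contrast was established in \cite{PZ17} for periodic media and in \cite{PZ20,BP} for random media. Periodic high-contrast evolution equations are treated in \cite{PZ25}. We know of no earlier result for operators of this type that are both random and of high contrast.

For differential operators, the spectral theory of high-contrast media goes back to Zhikov \cite{Zh}. The idea of describing a general periodic degeneracy through the null space of the stiff form is taken from \cite{KS}. Random media with bounded and separated inclusions are studied in \cite{CCV19,CCV21,CaCV,APZ}, and Anderson localisation in a model of this kind in \cite{CT}. In \cite{CCV21} it is pointed out that touching inclusions may pollute the gaps. Boundedness and separation were removed from the homogenisation theorem in \cite{BDG}. The spectral convergence theorems in the works just cited rely on both.

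Several of our tools come from the study of random conductance models, where there is no soft component. Homogenisation without ellipticity is proved in \cite{Fa}. Negative moments of order $d/2$ appear in the compactness results of \cite{NSS,FHS}, and eigenvectors trapped by weak links in \cite{Fl}. The geometric estimate in Appendix \ref{appB} follows the method used for the connectivity of random geometric graphs \cite{Pe}.

\medskip\noindent{\bf Structure of the paper}

Section \ref{s2} contains the setting and the results. We prove the homogenisation theorem in Section \ref{s3}, compute the spectrum of the limit operator in Section \ref{s4}, and prove spectral convergence in Section \ref{s5}. Section \ref{s6} is devoted to Poisson media. The appendices contain a large-scale Poincar\'e inequality and a connectivity estimate for Poisson points.

\section{Problem setting and main results}\label{s2}

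Let $(\Omega,\mathcal F,P)$ be a probability space with countably generated $\mathcal F$, carrying a measurable, measure preserving, ergodic action $(T_y)_{y\in\R^d}$. The expectation is denoted by $\langle\cdot\rangle$. We write $B_r(x)$ for open balls, $B_r=B_r(0)$, $u_E$ for the mean of $u$ over $E$, and $\delta_hu=u(\cdot+h)-u$. For a cube $Q$, $kQ$ is the concentric cube $k$ times as large. Function spaces are real, and $(\cdot,\cdot)$, $\|\cdot\|$ refer to $L^2$. The set $S$ is $\R^d$ or a bounded Lipschitz domain, and functions on $S$ are extended by zero.

\begin{assumption}\label{as1}
The kernel $a\ge0$ is even and $(1+|\xi|^2)a\in L^1(\R^d)$. The coefficients $\mu_0,\mu_1:\Omega\times\R^d\to[0,\alpha]$ are measurable and satisfy $\mu_j(T_\xi\om,-\xi)=\mu_j(\om,\xi)$.
\end{assumption}

This assumption is in force throughout. Put
\[
\E_j^\e(u,v)=\iint a(\xi)\,\mu_j(T_{x/\e}\om,\xi)\,\delta_{\e\xi}u(x)\,\delta_{\e\xi}v(x)\,dx\,d\xi,
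\qquad \fa_\e=\e^{-2}\E_0^\e+\E_1^\e .
\]
We abbreviate $\fa_\e(u,u)$ to $\fa_\e(u)$, and likewise for other forms. Our object is the bounded self-adjoint operator $\A_\e=\A_\e(\om)$ on $L^2(S)$ defined by $\fa_\e$. The operators of \cite{CPV} arise when $\Omega$ is the torus.

\subsection{The limit operator}

For $f\in L^2(\Omega)$ let $Df(\om,\xi)=f(T_\xi\om)-f(\om)$, and let $d\nu_j=a(\xi)\mu_j(\om,\xi)\,d\xi\,dP$. The functions of zero stiff energy form the space
\[
\V=\{f\in L^2(\Omega):\ Df=0\ \ \nu_0\text{-a.e.}\}=L^2(\Omega,\II),
\]
where $\II$ is the $\sigma$-algebra of events whose indicators lie in $\V$. Let $\mathcal P$ be the conditional expectation given $\II$. Denote by $\Theta_i$ the projection of $\xi_i$ onto the orthogonal complement of $DL^2(\Omega)$ in $L^2(\nu_0)$, and define the random effective matrix
\[
A_{ij}=\mathcal P\int a(\xi)\mu_0(\cdot,\xi)\,\Theta_i\Theta_j\,d\xi .
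\]
It is non-negative, and it is bounded by Lemma \ref{lemA}. With $\hat u$ the unitary Fourier transform in $x$, set
\[
\fa_0(u)=\int_{\R^d}\big\langle (Ak\cdot k)\,|\hat u(k,\cdot)|^2\big\rangle\,dk,\qquad
\fa_1(u)=\int_{\R^d}\|Du(x,\cdot)\|^2_{L^2(\nu_1)}\,dx .
\]
Thus $\fa_0(u)=\|A^{1/2}\nabla_xu\|^2$, the derivative being taken on all of $\R^d$. The limit operator $\A$ is the self-adjoint operator on $L^2(S;\V)$ defined by the closed form $\fa=\fa_0+\fa_1$ with domain $H=\{u\in L^2(S;\V):\fa_0(u)<\infty\}$. Weak and strong two-scale convergence, $\wts$ and $\sts$, are recalled in Section \ref{s3}.

\begin{theorem}\label{th1}
For almost every $\om$ the following holds. Let $\phi$ be continuous on $[0,\infty)$ and tend to zero at infinity, for instance $\phi(t)=(t-\la)^{-1}$ with $\la<0$. If $f_\e\in L^2(S)$ and $f_\e\wts(\sts)f$, then
\[
\phi(\A_\e)f_\e\wts(\sts)\ \phi(\A)\mathcal Pf .
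\]
In particular, $\dist(\la,\Sp(\A_\e))\to0$ for every $\la\in\Sp(\A)$.
\end{theorem}

The realisations of elements of $\V$ are constant on each cluster of the stiff interaction. Clusters that $\II$ distinguishes carry separate macroscopic fields, which are coupled only through $\fa_1$. Theorem \ref{th1} applies in particular to percolation models at every density.

\subsection{Spectral convergence}

From now on $d\ge2$ and $S$ is bounded. Let $\M\in\mathcal F$ with $0<P(\M)<1$ describe the stiff component, in the sense that $\mu_0(\om,\xi)=0$ unless $\om,T_\xi\om\in\M$. Put $\OO=\Omega\setminus\M$ and $\M_\om=\{y:T_y\om\in\M\}$. The unscaled stiff energy in a set $E$ is
\[
\E(u;E)=\iint_{E\times E}a(y-x)\,\mu_0(T_x\om,y-x)\,|u(y)-u(x)|^2\,dx\,dy .
\]

\begin{assumption}\label{as2}
There are $\kappa>0$ and random variables $\varrho\ge\sqrt d$, $R\ge\varrho+1$, $\Pi\ge1$ such that almost surely, for all $u\in L^2(B_R)$,
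\begin{equation}\label{loc}
|\M_\om\cap B_\varrho|\ge\kappa,\qquad
\iint_{(\M_\om\cap B_{\varrho+1})^2}|u(x)-u(y)|^2\,dx\,dy\le\Pi\,\E(u;B_R).
\end{equation}
Moreover, $\langle\Pi^{d/2}R^m\rangle<\infty$ for some $m>d(d+2)/2$.
\end{assumption}

\begin{remark}
In the setting of \cite{CPV} the three variables can be taken bounded, by Lemma A.5 there. For a different example, suppose that $\mu_0$ is bounded below on stiff pairs and that $a(\xi)\ge\underline a(|\xi|)$ with $\underline a$ positive and non-increasing. Let $\varrho$ be the least integer $\ge\sqrt d$ satisfying the first inequality in \eqref{loc}. Then one can take $R=\varrho+1$ and $\Pi=C/\underline a(2\varrho+2)$. If $\M_\om$ has finite range of dependence, then $P(\varrho>t)\le Ce^{-ct^d}$ for small $\kappa$. So Assumption \ref{as2} holds whenever $\log(1/\underline a(t))=o(t^d)$, whatever the geometry.
\end{remark}

Put $A^\homo=\langle A\rangle$, and let $\A_\homo=-\nabla\cdot A^\homo\nabla$ with Dirichlet conditions in $S$. Let $\A_\soft$ be the operator of the form $\|Dz\|^2_{L^2(\nu_1)}$ on $L^2(\OO)$, and $\A_{\e,\soft}$ the operator of the form $\E_1^\e$ on $L^2(S\setminus\e\M_\om)$. Zhikov's function is
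\[
\beta(\la)=\la+\la^2\big\langle(\A_\soft-\la)^{-1}\one_\OO\big\rangle,\qquad\la\notin\Sp(\A_\soft).
\]

\begin{theorem}\label{th2}
Under Assumption \ref{as2}, $A^\homo$ is positive definite, $H=H^1_0(S)+L^2(S\times\OO)$, and
\[
\Sp(\A)=\{\beta(\la)\in\Sp(\A_\homo)\}\cup\Sp(\A_\soft).
\]
Each point $\la$ of the first set is an isolated eigenvalue of $\A$, with the same multiplicity as the eigenvalue $\beta(\la)$ of $\A_\homo$.
\end{theorem}

As in \cite{CPV}, the limit of a sequence or family of sets means the set of its limit points. If it is the same along all sequences $\e_n\to0$, it is the Hausdorff limit, written $\Hlim$.

\begin{theorem}\label{th3}
Under Assumption \ref{as2}, almost surely, for every sequence $\e_n\to0$,
\begin{equation}\label{limsp}
\lim_{n\to\infty}\Sp(\A_{\e_n})=\{\beta(\la)\in\Sp(\A_\homo)\}\cup\lim_{n\to\infty}\Sp(\A_{\e_n,\soft}).
\end{equation}
If $\la\in\Sp(\A)\setminus\lim_{\e\to0}\Sp(\A_{\e,\soft})$ has multiplicity $k$, then every sufficiently small interval centred at $\la$ contains, for small $\e$, exactly $k$ eigenvalues of $\A_\e$, counted with multiplicity, and no other spectrum.
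\end{theorem}

\subsection{The threshold in Poisson media}

Let $\om$ be a Poisson point process of intensity $\rho$, let $r>0$, and let $\M_\om=\bigcup_{x\in\om}B_r(x)$. We call these balls grains. Take $\mu_0=1$ on stiff pairs and $\mu_1=1-\mu_0$. Suppose that $a(\xi)=a(|\xi|)$ is bounded, non-increasing in $|\xi|$ and not almost everywhere zero, and that the limit
\[
\gamma=\lim_{t\to\infty}t^{-d}\log\frac1{a(t)}\in[0,\infty]
\]
exists. Compactly supported kernels have $\gamma=\infty$. Put
\[
\gamma_c=\frac{2\rho|B_1|}{d},\qquad \la_*=2\sup_{k\in\R^d}\int a(\xi)(1-\cos k\cdot\xi)\,d\xi,
\]
and let $\mathcal N_\e(I)$ be the rank of the spectral projection of $\A_\e$ for the interval $I$.

\begin{theorem}\label{th4}
Let $d\ge2$ and let $S$ be a bounded Lipschitz domain. The following holds almost surely.
\begin{itemize}
\item[(a)] If $\gamma<\gamma_c$, then
\[
\Hlim_{\e\to0}\Sp(\A_\e)=\Sp(\A)=[0,\la_*]\cup\{\la>\la_*:\beta(\la)\in\Sp(\A_\homo)\}.
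\]
The last set is a sequence tending to infinity, and its points are approximated with the correct multiplicities.
\item[(b)] If $\gamma>\gamma_c$, then $\Hlim_{\e\to0}\Sp(\A_\e)=[0,\infty)$.
\item[(c)] If $\gamma_c<\gamma<\infty$, then for every compact interval $I\subset(\la_*,\infty)$ of positive length
\[
\lim_{\e\to0}\frac{\log\mathcal N_\e(I)}{\log(1/\e)}=d\Big(1-\frac{\gamma_c}{\gamma}\Big).
\]
\end{itemize}
\end{theorem}

The threshold has a geometric meaning. Join two grains when the kernel between them exceeds $\e^2$, which happens up to a distance $t$ with $\gamma t^d\approx2\log(1/\e)$. Isolated vertices appear in $\e^{-1}S$ when $\rho|B_1|t^d$ falls below $d\log(1/\e)$, that is, when $\gamma>\gamma_c$. We do not treat the borderline case $\gamma=\gamma_c$.

\begin{remark}
For $\gamma_c<\gamma<\infty$ the kernel is positive, so $\V=\R+L^2(\OO)$, and $A^\homo$ is scalar by isotropy. Hence $\Sp(\A)$ and the right-hand side of \eqref{limsp} are discrete above $\la_*$, and \eqref{limsp} is false. By Proposition \ref{propB}, Assumption \ref{as2} then holds with the exponent $d/2$ replaced by any number smaller than $d\gamma_c/(2\gamma)$. Letting $\gamma\downarrow\gamma_c$ shows that $d/2$ cannot be lowered in Theorem \ref{th3}.
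\end{remark}

\section{Derivation of the limit operator}\label{s3}

Fix a countable set $\DD\ni1$ of bounded functions which is dense in $L^2(\Omega)$ and contains a dense subset of $\V$. A test function is a finite sum $\Phi=\sum\varphi_l(x)f_l(\om)$ with $\varphi_l\in C_0^\infty(\R^d)$ and $f_l\in\DD$. We put $\Phi^\e(x)=\Phi(x,T_{x/\e}\om)$. For a bounded family in $L^2(\R^d)$, $u_\e\wts u\in L^2(\R^d\times\Omega)$ means that $(u_\e,\Phi^\e)\to(u,\Phi)$ for all $\Phi$. If also $\|u_\e\|\to\|u\|$, we write $u_\e\sts u$.

We use the standard consequences of the ergodic theorem, see \cite{ZP}, valid for almost every $\om$. Bounded sequences have weakly convergent subsequences, and the norm is lower semicontinuous. Scalar products of a weakly and a strongly convergent family converge. One has $\Phi^\e\sts\Phi$, and every element of $L^2(\R^d\times\Omega)$ is a strong limit. Multiplication by the indicator of $S$ or of $\e\M_\om$ preserves both kinds of convergence. Any prescribed countable family in $L^2(\Omega)$ may be added to the factors $f_l$. Only countably many functions on $\Omega$ occur below, and we discard the corresponding null sets.

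Let $L_j^\e$ and $L_j$ be the operators of the forms $\E_j^\e$ on $L^2(\R^d)$ and $\|Df\|^2_{L^2(\nu_j)}$ on $L^2(\Omega)$:
\[
L_j^\e u(x)=-2\int a\,\mu_j(T_{x/\e}\om,\xi)\,\delta_{\e\xi}u(x)\,d\xi,\qquad L_jf=-2\int a\,\mu_j\,Df\,d\xi .
\]
Their norms do not exceed $4\alpha\|a\|_{L^1}$.

\begin{lemma}\label{lemL}
If $u_\e\wts(\sts)u$, then $L_j^\e u_\e\wts(\sts)L_ju$.
\end{lemma}
\begin{proof}
For $\Phi=\varphi f$ we have
\[
L_j^\e\Phi^\e-(L_j\Phi)^\e=-2\int a\,\mu_j(T_{x/\e}\om,\xi)f(T_{x/\e+\xi}\om)\,\delta_{\e\xi}\varphi(x)\,d\xi,
\]
which is $O(\e)$ in $L^2$. The strong statement follows by density, and the weak one by symmetry.
\end{proof}

The involution $(\om,\xi)\mapsto(T_\xi\om,-\xi)$ preserves $\nu_0$. We call a function odd if it changes sign under this map.

\begin{lemma}\label{lemA}
The matrix $A$ is bounded. If $g\in(\V\cap L^\infty)^d$, then $\sigma=g\cdot\Theta$ is odd, $\sigma-g\cdot\xi$ lies in the closure of $D\DD$ in $L^2(\nu_0)$, and
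\begin{equation}\label{flux}
\int a\mu_0\sigma\,d\xi=0,\qquad \mathcal P\int a\mu_0\sigma\,\xi\,d\xi=Ag,\qquad \|\sigma\|^2_{L^2(\nu_0)}=\langle Ag\cdot g\rangle .
\end{equation}
\end{lemma}
\begin{proof}
The functions $\xi_i$ and $Df$ are odd, hence so is $\Theta_i$. For odd $\sigma$ one has $(\sigma,Df)_{L^2(\nu_0)}=-2\langle f\int a\mu_0\sigma\,d\xi\rangle$. So orthogonality to the range of $D$ is equivalent to the first identity in \eqref{flux}. For bounded $h\in\V$ we have $D(hf)=hDf$ in $L^2(\nu_0)$. Multiplication by $h$ therefore preserves oddness, the closure of the range of $D$, and its orthogonal complement. In particular, for $E\in\II$,
\[
\langle\one_EA_{ij}\rangle=(\one_E\Theta_i,\Theta_j)_{L^2(\nu_0)}=(\one_E\Theta_i,\xi_j)_{L^2(\nu_0)},\qquad
\langle\one_EA_{ii}\rangle\le\|\one_E\xi_i\|^2_{L^2(\nu_0)}\le CP(E).
\]
All the assertions follow.
\end{proof}

\begin{proposition}\label{lower}
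If $u_\e\in L^2(S)$, $u_\e\wts u$ and $\fa_\e(u_\e)\le C$, then $u\in H$ and $\fa(u)\le\liminf\fa_\e(u_\e)$.
\end{proposition}
\begin{proof}
Since $\|L_0^\e u_\e\|^2\le C\E_0^\e(u_\e)\to0$, Lemma \ref{lemL} gives $L_0u=0$. Thus $u\in L^2(S;\V)$. The same lemma and the inequality $\E_1^\e(u_\e)\ge2\E_1^\e(u_\e,\Phi^\e)-\E_1^\e(\Phi^\e)$ give $\liminf\E_1^\e(u_\e)\ge\fa_1(u)$. It remains to prove $\fa_0(u)\le M^2:=\liminf\e^{-2}\E_0^\e(u_\e)$.

Take $\psi\in C_0^\infty(\R^d)$, $g\in(\DD\cap\V)^d$ and $\sigma=g\cdot\Theta$. In the integrals below, $\mu_0$ and $\sigma$ are evaluated at $(T_{x/\e}\om,\xi)$. The substitution $(x,\xi)\mapsto(x+\e\xi,-\xi)$, oddness and the first identity in \eqref{flux} give
\[
J_\e:=\iint a\mu_0\sigma\,\psi\,\frac{\delta_{\e\xi}u_\e}{\e}\,dx\,d\xi=-\iint a\mu_0\sigma\,u_\e\,\frac{\delta_{\e\xi}\psi}{\e}\,dx\,d\xi .
\]
The function $r_\e=\e^{-1}\delta_{\e\xi}\psi-\xi\cdot\nabla\psi$ satisfies $|r_\e|\le C\min(|\xi|,\e|\xi|^2)$. It vanishes unless $x$ or $x+\e\xi$ lies in the support $K$ of $\psi$. By the same substitution,
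\[
\Big|\iint a\mu_0\sigma u_\e r_\e\Big|^2\le2\int_K\!\int a\mu_0\sigma^2\,d\xi\,dx\cdot\alpha\|u_\e\|^2\int a\sup_x r_\e^2\,d\xi .
\]
The first factor is bounded by the ergodic theorem, and the last tends to zero by dominated convergence. Now $\int a\mu_0\sigma\xi\,d\xi$ belongs to $L^2(\Omega)^d$ and $u(x,\cdot)\in\V$. Hence \eqref{flux} gives $J_\e\to-\int\langle u\,Ag\rangle\cdot\nabla\psi\,dx$.

Apply this to each term of a finite sum $\Psi=\sum\psi_lg_l$. The Cauchy--Schwarz inequality in the definition of $J_\e$, the ergodic theorem and the last identity in \eqref{flux} yield
\[
\Big|\int\langle u\,\nabla\cdot(A\Psi)\rangle\,dx\Big|\le M\,\|A^{1/2}\Psi\| .
\]
By density this holds for all $\Psi\in H^1(\R^d;\V)^d$. Choose $\hat\Psi=ik\,\one_{|k|\le n}\hat u$ and let $n\to\infty$.
\end{proof}

\begin{proposition}\label{upper}
Finite sums $u=\sum\varphi_lf_l$ with $\varphi_l\in C_0^\infty(S)$ and $f_l\in\DD\cap\V$ are dense in $H$ for the form norm. For each such $u$ and each $\eta>0$ there are $u_\e\in L^2(S)$ with $u_\e\sts u$ and $\limsup\fa_\e(u_\e)\le\fa(u)+\eta$.
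\end{proposition}
\begin{proof}
As $A$ is bounded and independent of $x$, the product rule shows that smooth cut-offs in $x$ preserve $H$. Translations and mollifications in $x$ converge in the form norm, by the Fourier formula for $\fa_0$. For bounded $S$, take a partition of unity, translate each boundary piece into $S$ and mollify. For $S=\R^d$, cut off and mollify. This shows that $C_0^\infty(S;\V)$ is dense. Its elements are approximated in $H^1(S;\V)$ by the stated sums.

By Lemma \ref{lemA} we can choose $h_{li}\in\DD$ with $f_l\xi_i+Dh_{li}$ as close as we wish to $f_l\Theta_i$ in $L^2(\nu_0)$. Put
\[
u_\e(x)=u(x,T_{x/\e}\om)+\e\sum_{l,i}\partial_i\varphi_l(x)\,h_{li}(T_{x/\e}\om).
\]
Then $u_\e\sts u$, and $\E_1^\e(u_\e)\to\fa_1(u)$ by Lemma \ref{lemL}. Where $a\mu_0>0$ we have $Df_l=0$, and therefore
\[
\e^{-1}\delta_{\e\xi}u_\e=\sum_{l,i}\partial_i\varphi_l(x)\,(f_l\xi_i+Dh_{li})(T_{x/\e}\om,\xi)+r_\e
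\]
with $|r_\e|\le C\sum_l(|\e^{-1}\delta_{\e\xi}\varphi_l-\xi\cdot\nabla\varphi_l|+|\delta_{\e\xi}\nabla\varphi_l|)$. This bound tends to zero in $L^2(a\,d\xi\,dx)$. By the ergodic theorem, $\e^{-2}\E_0^\e(u_\e)$ converges to a number as close as we wish to $\int\|\nabla_xu\cdot\Theta\|^2_{L^2(\nu_0)}dx=\fa_0(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $f_\e\sts f$. The function $u_\e=(\A_\e+1)^{-1}f_\e$ minimises $F_\e(v)=\fa_\e(v)+\|v\|^2-2(f_\e,v)$, and its norm and energy are bounded. Let $u$ be a weak two-scale limit along a subsequence, and put $F(v)=\fa(v)+\|v\|^2-2(f,v)$. Propositions \ref{lower} and \ref{upper} give
\[
F(u)\le\liminf F_\e(u_\e)\le\limsup F_\e(u_\e)\le\min_HF .
\]
Hence $u=(\A+1)^{-1}\mathcal Pf$. Each term of $F_\e$ is lower semicontinuous, so $\|u_\e\|\to\|u\|$ and the convergence is strong. Iteration and the Weierstrass theorem give the strong statement for every $\phi$, and symmetry gives the weak one. Finally, if $\phi(\A)\ne0$, then $\phi(\A_\e)\neq0$ for all small $\e$. This proves the last assertion.
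\end{proof}

\section{The spectrum of the two-scale operator}\label{s4}

Assumption \ref{as2} enters through the following inequality, proved in Appendix \ref{appA}.

\begin{proposition}\label{poinc}
Under Assumption \ref{as2}, for almost every $\om$ there is $C_P<\infty$ with the following property. For every coordinate cube $Q$ with rational vertices and side $h$, all sufficiently small $\e$ and all $u\in L^2_{\rm loc}(\R^d)$,
\[
\inf_{c\in\R}\int_{\M_\om\cap\e^{-1}Q}|u-c|^2\le C_P\,h^2\e^{-2}\,\E\big(u;\e^{-1}(4Q)\big).
\]
\end{proposition}

We also need a variant of \cite[Lemma E.1]{CCV19} which counts multiplicities.

\begin{lemma}\label{quasi}
Let $\mathcal B\ge0$ be self-adjoint with form $\mathfrak b$, and let $X$ be a subspace of the form domain. Suppose that
\[
|\mathfrak b(u,v)-\la(u,v)|\le\delta\|u\|\big(\mathfrak b(v)+\|v\|^2\big)^{1/2}
\]
for all $u\in X$ and all $v$ in the form domain. Then the spectral projection of $\mathcal B$ for the set $\{t\ge0:|t-\la|\le\delta\sqrt{t+1}\}$ is injective on $X$.
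\end{lemma}
\begin{proof}
The hypothesis says that $\|(\mathcal B-\la)(\mathcal B+1)^{-1/2}u\|\le\delta\|u\|$. By the spectral theorem, this fails for every non-zero $u$ annihilated by the projection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
If $f\in\V$, then almost surely $y\mapsto f(T_y\om)$ has zero stiff energy. By Proposition \ref{poinc} it is constant on $\M_\om$, and by ergodicity $f$ is constant on $\M$. Thus $\V=\R+L^2(\OO)$ and $A=\one_\M A^\homo/P(\M)$, where
\[
A^\homo k\cdot k=\inf_{f\in\DD}\|k\cdot\xi+Df\|^2_{L^2(\nu_0)} .
\]
Apply Proposition \ref{poinc} on a unit cube to $u(y)=k\cdot y+f(T_y\om)$ with $f\in\DD$, multiply by $\e^{d+2}$ and let $\e\to0$. We obtain $P(\M)|k|^2/12\le4^dC_P\|k\cdot\xi+Df\|^2_{L^2(\nu_0)}$, so $A^\homo>0$. It follows that $H=H^1_0(S)+L^2(S\times\OO)$ and
\[
\fa(u+z)=\int_SA^\homo\nabla u\cdot\nabla u\,dx+\int_S\langle z\,\A_\soft z\rangle\,dx .
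\]

Expand in the eigenfunctions of $\A_\homo$, whose eigenvalues are $\zeta_n\to\infty$. Then $\A=\bigoplus_n\A_n$, where $\A_n$ acts on $\V$ and has the form $c+z\mapsto\zeta_nc^2+\langle z\,\A_\soft z\rangle$. For $\la\notin\Sp(\A_\soft)$, eliminating $z$ from the equation $(\A_n-\la)(c+z)=f$ leaves a scalar equation for $c$ with coefficient $\zeta_n-\beta(\la)$. So $\A_n-\la$ has a one-dimensional kernel if $\zeta_n=\beta(\la)$. The remaining operators $\A_n-\la$ have uniformly bounded inverses. This identifies the spectrum outside $\Sp(\A_\soft)$, with multiplicities. As in \cite{CPV}, differentiation of the spectral representation of $\beta$ gives $\beta'\ge P(\M)$, so these eigenvalues are isolated.

If $\la\in\Sp(\A_\soft)$, take a unit vector $z\in L^2(\OO)$ with $\|(\A_\soft-\la)z\|\le\delta$. For $v=c+b$ with $b\in L^2(\OO)$,
\[
|((\A_n-\la)z,v)|\le\delta\|b\|+\la|c|\le C\delta\|v\|+\la\zeta_n^{-1/2}(\A_nv,v)^{1/2}.
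\]
Lemma \ref{quasi}, with $n\to\infty$ and $\delta\to0$, gives $\la\in\Sp(\A)$.
\end{proof}

\section{The limiting spectrum}\label{s5}

In this section Assumption \ref{as2} holds and $\chi_\e$ is the indicator of $\e\M_\om$. All statements are also valid along sequences of $\e$.

\begin{lemma}\label{comp}
Let $v_\e,r_\e\in L^2(S)$. If $\|v_\e\|^2+\fa_\e(v_\e)\le C$, $r_\e=\chi_\e r_\e$ and $r_\e\wts0$, then $(r_\e,v_\e)\to0$.
\end{lemma}
\begin{proof}
Cover $S$ by finitely many grid cubes $Q$ of rational side $h$. The means $c_Q$ of $v_\e$ over $Q\cap\e\M_\om$ are bounded as $\e\to0$, and $\int_Qr_\e\to0$. After rescaling, Proposition \ref{poinc} gives $\sum_Q\int_Q\chi_\e|v_\e-c_Q|^2\le Ch^2\fa_\e(v_\e)$ for small $\e$. Hence $\limsup|(r_\e,v_\e)|\le Ch$, and $h$ is arbitrary.
\end{proof}

\begin{lemma}\label{alt}
Let $\|u_\e\|=1$, $\|(\A_\e-\la)u_\e\|\to0$ and $u_\e\wts u$. Then $\A u=\la u$. If $u=0$, then $\dist(\la,\Sp(\A_{\e,\soft}))\to0$.
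\end{lemma}
\begin{proof}
We have $(\A_\e+1)^{-1}u_\e-(\la+1)^{-1}u_\e\to0$, so Theorem \ref{th1} gives the first claim. If $u=0$, Lemma \ref{comp} with $r_\e=\chi_\e u_\e$ and $v_\e=u_\e$ shows that $\chi_\e u_\e\to0$ in $L^2$. Put $z_\e=(1-\chi_\e)u_\e$, so that $\|z_\e\|\to1$. The function $L_0^\e u_\e$ vanishes on the soft component, and $L_1^\e$ is uniformly bounded. Restricting the equation to the soft component therefore gives $(\A_{\e,\soft}-\la)z_\e\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
We omit the index $n$. By Lemma \ref{lemL}, $\A_{\e,\soft}$ converges in the weak and strong two-scale sense to $\A_\soft$, acting in the variable $\om$ on $L^2(S\times\OO)$. Approximating quasi-modes strongly, we get $\Sp(\A_\soft)\subset\lim\Sp(\A_{\e,\soft})$. Together with Lemma \ref{alt} and Theorem \ref{th2}, this proves the inclusion $\subset$ in \eqref{limsp}.

For the converse, by Theorems \ref{th1} and \ref{th2} it suffices to consider $\la\in\lim\Sp(\A_{\e,\soft})\setminus\Sp(\A)$. Along a subsequence there are unit vectors $z_\e\in L^2(S\setminus\e\M_\om)$ with $(\A_{\e,\soft}-\la)z_\e\to0$ and $z_\e\wts z$. Then $\A_\soft z=\la z$, so $z=0$. Since $L_0^\e z_\e=0$,
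\[
(\A_\e-\la)z_\e=r_\e+o(1),\qquad r_\e=\one_S\chi_\e L_1^\e z_\e\wts0 .
\]
Suppose that $\la\notin\lim\Sp(\A_\e)$. Then $v_\e=(\A_\e-\la)^{-1}z_\e$ is bounded, and so is $\fa_\e(v_\e)=\la\|v_\e\|^2+(z_\e,v_\e)$. Thus $1=((\A_\e-\la)z_\e,v_\e)=(r_\e,v_\e)+o(1)$, contradicting Lemma \ref{comp}.

In the last assertion, $\la$ is an isolated point of $\lim\Sp(\A_\e)$. The spectral projection $P_\e$ for a small interval centred at $\la$ therefore equals $\phi(\A_\e)$ for small $\e$, with a fixed continuous $\phi$. Let $w_1,\dots,w_k$ be an orthonormal basis of $\ker(\A-\la)$ and let $w_j^\e\sts w_j$. Theorem \ref{th1} gives $P_\e w_j^\e\sts w_j$, so the rank of $P_\e$ is eventually at least $k$. If it exceeded $k$ along a sequence, we could take unit vectors in the range of $P_\e$ orthogonal to all $P_\e w_j^\e$. By Lemma \ref{alt}, any weak two-scale limit of these lies in $\ker(\A-\la)$, and it is orthogonal to that space. So it vanishes, and the same lemma gives $\la\in\lim\Sp(\A_{\e,\soft})$, a contradiction.
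\end{proof}

\section{Poisson media}\label{s6}

We now work in the variable $y=x/\e$. Let $Lu=2\|a\|_{L^1}u-2a*u$ on $L^2(\R^d)$. The Fourier transform shows that $\Sp(L)=[0,\la_*]$ and $\la_*\ge2\|a\|_{L^1}$. Let $L_\M$ be the operator of the form $\E(\cdot\,;\R^d)$. Then $\A_\e$ is unitarily equivalent to the compression to $L^2(\e^{-1}S)$ of
\[
\mathcal H=L+\tau L_\M,\qquad\tau=\e^{-2}-1 .
\]

\subsection{The soft spectrum and the proof of part (a)}\label{s61}

The operator $\A_{\e,\soft}$ is a rescaled compression of $L$. Similarly, $\A_\soft$ is a compression of the operator $f\mapsto-2\int a\,Df\,d\xi$ on $L^2(\Omega)$, whose spectrum lies in $[0,\la_*]$ by Stone's theorem. So both have spectrum in $[0,\la_*]$.

Let $\la\in[0,\la_*]$ and $\eta>0$. Choose a unit vector $\varphi$ supported in a ball $B_s$ with $\|(L-\la)\varphi\|\le\eta$. By the ergodic theorem, for all small $\e$ the set $\e^{-1}S\setminus\M_\om$ contains a translate of $B_s$. On the corresponding translate of $\varphi$ the operators $\mathcal H$ and $L$ agree. Hence, for every $\gamma$,
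\begin{equation}\label{softfill}
\dist(\la,\Sp(\A_\e))\to0\qquad\text{for all }\la\in[0,\la_*].
\end{equation}

Next choose $t$ with $\int_{|\xi|>t}a\le\eta$ and put $b=s+t+r$. Call $x\in\om$ a marker if $B_{4b}(x)$ contains no other point of $\om$. Markers have positive intensity. Define $f\in L^2(\OO)$ by
\[
f(T_y\om)=\sum_{x\text{ marker}}\varphi(y-x-b\mathbf e_1).
\]
The supports of the terms avoid $\M_\om$, and their $t$-neighbourhoods are disjoint. Truncating $a$ at radius $t$ changes all the operators by at most $4\eta$ in norm. Campbell's formula then gives $\|(\A_\soft-\la)f\|\le9\eta\|f\|$. Thus $\Sp(\A_\soft)=[0,\la_*]$.

If $\gamma<\gamma_c$, Assumption \ref{as2} holds by Proposition \ref{propB} with $s=1$. Part (a) now follows from Theorems \ref{th1}, \ref{th2} and \ref{th3}, and from the bound $\beta'\ge P(\M)$ on $(\la_*,\infty)$.

\subsection{Spurious eigenvalues and the proof of part (b)}\label{s62}

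Let $\gamma>\gamma_c$ and fix $\la>\la_*$. We construct quasi-modes around a grain which lies in a large hole and is tied to a heavy chain of grains by an interaction of order $\e^2$. The construction has parameters $\delta\in(0,1)$, $K>r$ and $N\in\mathbf N$. Constants $C$ do not depend on them, constants $C_N$ may depend on $N$, and $o(1)$ refers to $\e\to0$ with the parameters fixed.

\medskip\noindent{\bf Step 1. A capacity.}
Let $G$ be a bounded measurable set and let $B=B_r(x)$ be disjoint from $G$. Since $\la-L\ge\la-\la_*>0$, the minimum
\[
c(x)=\min\{((\la-L)u,u):\ u=1\text{ on }B,\ u=0\text{ on }G\}
\]
is attained at a unique $u$. With $U=\R^d\setminus(B\cup G)$, we have $\|u\|\le C$ and
\begin{equation}\label{cap}
(\la-\la_*)|B|\le c(x)\le\la|B|,\qquad(\la-L)u=0\ \text{ in }U,\qquad\int_B(\la-L)u=c(x).
\end{equation}
In $U$ the equation reads $(\la-2\|a\|_{L^1})u=-2a*u$. As $a\in L^2$, this gives $|u|\le C$. Setting $u$ equal to one on $B_r(x')$ produces a competitor for $c(x')$. Hence
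\begin{equation}\label{hold}
|c(x)-c(x')|\le C|x-x'|^{1/2}
\end{equation}
whenever both balls avoid $G$.

Moreover, $u=\sum_{n\ge0}\la^{-n}(\one_UL)^n\one_B$. The $n$-th term has norm at most $(\la_*/\la)^n|B|^{1/2}$. It is also dominated pointwise by $\la^{-n}(2\|a\|_{L^1}+2a*)^n\one_B$, which does not depend on $G$. Therefore $w=u\one_{B_K(x)}$ satisfies
\begin{equation}\label{tail}
\|u-w\|\le\eta(K),
\end{equation}
where $\eta(K)\to0$ as $K\to\infty$, uniformly in $x$ and $G$.

\medskip\noindent{\bf Step 2. Tuning the position of the grain.}
Fix $\gamma'\in(\gamma_c,\gamma)$ and put $\ell=(2\log(1/\e)/\gamma')^{1/d}$. Then
\begin{equation}\label{ell}
\theta_\e:=\e^{-2}\int_{|\xi|>\ell-3r}a\,d\xi\to0,\qquad e^{-\rho|B_\ell|}=\e^{d\gamma_c/\gamma'} .
\end{equation}
Let $Z_j=B_{r/4}(jr\mathbf e_1)$ for $0\le j\le N$. An anchor is a set $G=\bigcup_jB_r(y_j)$ with $y_j\in Z_j$. Consecutive balls of an anchor overlap in a set of measure bounded below, and $|G|\ge N/C$. Put
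\[
g(x)=2\int_{B_r(x)}\int_Ga(y-y')\,dy'\,dy .
\]
Let $\mathcal X$ be the set of $x=(x_1,\bar x)$ such that
\[
-2\ell\le x_1\le0,\qquad|\bar x|<r/2,\qquad B_r(x)\cap G=\emptyset,\qquad|\tau g(x)-c(x)|\le\delta .
\]
Fix $\varkappa>0$. Put $h=\e^{\varkappa}$ if $\gamma<\infty$, and $h=\e^{1+\varkappa}$ if $\gamma=\infty$. We claim that for small $\e$, uniformly over anchors,
\begin{equation}\label{window}
|\mathcal X|\ge h/C .
\end{equation}

Fix $\bar x$ and increase $x_1$ from $-\ell$ until $B_r(x)$ first touches $G$. At the start $\tau g\le C\theta_\e$. At the end $g\ge1/C$, because $a$ is bounded below near the origin. By \eqref{cap} and \eqref{hold} there is an intermediate point $x^0$ with $\tau g(x^0)=c(x^0)$. In particular $g(x^0)\le C\e^2$. We show that $\tau|g(x)-g(x^0)|=o(1)$ for $|x-x^0|\le h$. By \eqref{hold}, the segment of length $h$ to the left of $x^0$ then lies in $\mathcal X$, and Fubini's theorem gives \eqref{window}.

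Suppose first that $\gamma<\infty$, and let $t=\dist(B_r(x^0),G)$. Then $a(t+4r)\le Cg(x^0)\le C\e^2$, so $t\to\infty$. The definition of $\gamma$ now gives $a(t-1)\le\e^{2-o(1)}$. Within distance one of $x^0$ we have $|\nabla g|\le C_Na(t-1)$, which is enough.

Suppose next that $\gamma=\infty$. We have $g=2a*\one_{B_r}*\one_G$, where $a$ is bounded and both sets have finite perimeter. So the second derivatives of $g$ are bounded by $C_N$. Since $g\ge0$, Taylor's formula gives $|\nabla g|^2\le C_Ng$. Thus $\sqrt g$ is $C_N$-Lipschitz, and $|g(x)-g(x^0)|\le C_N\e h=o(\e^2)$.

\medskip\noindent{\bf Step 3. Counting traps.}
We say that the cube $Q$ of side $10\ell$ centred at the origin contains a trap if the following holds. Each $Z_j$ contains exactly one point $y_j$ of $\om$. In addition, there is $x\in\om\cap\mathcal X$ such that $B_\ell(x)$ contains no point of $\om$ other than $x$ and the $y_j$. For small $\e$ this event depends only on $\om\cap Q$.

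The first requirement has probability at least $1/C_N$. Given the $y_j$, the process outside $\bigcup Z_j$ is Poisson, and $\mathcal X$ is disjoint from $\bigcup Z_j$. By the Mecke formula, the expected number of admissible $x$ is at least $\rho|\mathcal X|e^{-\rho|B_\ell|}$. There are never more than three of them, because they are at least $\ell$ apart. By \eqref{ell} and \eqref{window}, a trap has probability at least $h\e^{d\gamma_c/\gamma'}/C_N$.

Fix a cube $S'\Subset S$. For $\e=1/n$, the set $\e^{-1}S'$ contains at least $(\e\ell)^{-d}/C$ disjoint translates of $Q$, and these give independent trials. Choose $\gamma'$ and $\varkappa$ so that
\[
h\,\e^{-d(1-\gamma_c/\gamma')}=\e^{-\vartheta}\quad\text{with }\vartheta>0 .
\]
For $\gamma=\infty$ this is possible because $d\ge2$. For $\gamma<\infty$ we can make $\vartheta$ as close as we wish to $d(1-\gamma_c/\gamma)$. By Chernoff's bound and the Borel--Cantelli lemma, almost surely, for all large $n$, at least $n^{\vartheta-o(1)}$ of the cubes contain traps.

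We use the same traps for all $\e\in[1/(n+1),1/n]$. For large $n$ their cubes lie in $\e^{-1}S$, we have $|\tau g(x)-c(x)|\le2\delta$, and still $\theta_\e\to0$.

\medskip\noindent{\bf Step 4. A trap carries a quasi-mode.}
Consider one trap, with $B$, $G$, $u$, $w$ as above, and write $g=g(x)$, $c=c(x)$. For $v\in L^2(\R^d)$ put $[v]^2=\|v\|^2+\e^{-2}\E(v;B\cup G)$. We first note that
\begin{equation}\label{pb}
\|v-v_B\|_{L^2(B)}+\|v-v_G\|_{L^2(G)}\le C_N\,\e\,[v].
\end{equation}
For a single ball, split $v(y)-v(y')$ into a fixed number of increments along the segment $[y,y']$, so short that $a$ is bounded below on them. For $G$, compare the means over consecutive overlapping balls.

For small $\e$ the function $w$ equals $\one_B$ on $\M_\om$. Hence
\[
(L_\M w,v)=2\int_B\int_{\M_\om\setminus B}a(y-y')\big(v(y)-v(y')\big)\,dy'\,dy .
\]
The set $\M_\om\setminus(B\cup G)$ is at distance at least $\ell-2r$ from $B$, so it contributes at most $C\theta_\e\|v\|$ to $\tau(L_\M w,v)$. The contribution of $G$ to $(L_\M w,v)$ is
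\[
g\,(v_B-v_G)+2\int_B(a*\one_G)(v-v_B)-2\int_G(a*\one_B)(v-v_G).
\]
The non-negative functions $a*\one_G$ and $a*\one_B$ are $C_N$-Lipschitz. Their integrals over $B$ and $G$ respectively equal $g/2\le C\e^2$. Since these sets are unions of balls of radius $r$, the suprema of the two functions there are $o(1)$. Their $L^2$ norms there are therefore $o(\e)$. With \eqref{pb} we obtain
\begin{equation}\label{res1}
\tau(L_\M w,v)=\tau g\,(v_B-v_G)+o(1)[v].
\end{equation}

By \eqref{cap}, $(L-\la)u$ is supported in $B\cup G$ and has norm at most $C$. From \eqref{cap}, \eqref{tail} and \eqref{pb},
\begin{equation}\label{res2}
((L-\la)w,v)=-c\,v_B+v_G\int_GLu+O(\eta(K))\|v\|+o(1)[v].
\end{equation}
Here $|v_G|\le|G|^{-1/2}\|v\|$ and
\[
\Big|\int_GLu\Big|\le\|Lw\|_{L^1}+|G|^{1/2}\|L(u-w)\|\le CK^{d/2}+C|G|^{1/2}\eta(K).
\]
On adding \eqref{res1} and \eqref{res2}, the coefficient of $v_B$ is $\tau g-c$, which is at most $2\delta$ in modulus. Thus
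\begin{equation}\label{res3}
|((\mathcal H-\la)w,v)|\le\delta'[v],\qquad\delta'=C\big(\delta+\eta(K)+K^{d/2}N^{-1/2}\big)+o(1).
\end{equation}

\medskip\noindent{\bf Step 5. Conclusion.}
Let $\widetilde{\mathcal H}$ be obtained from $\mathcal H$ by truncating $a$ at radius $\ell-3r$. Then $\|\mathcal H-\widetilde{\mathcal H}\|\le4\theta_\e$, so \eqref{res3} also holds for $\widetilde{\mathcal H}$. The function $(\widetilde{\mathcal H}-\la)w$ is supported in the cube $Q$ of the trap. For this operator we may therefore replace $[v]^2$ by $\|v\|^2_{L^2(Q)}+\e^{-2}\E(v;Q)$. The sum of these quantities over disjoint cubes is at most $\|v\|^2+(\mathcal Hv,v)$.

The functions $w$ of different traps have disjoint supports and norms at least $|B_r|^{1/2}$. Apply the Cauchy--Schwarz inequality to a linear combination of them, and then return from $\widetilde{\mathcal H}$ to $\mathcal H$. This shows that their span satisfies the hypothesis of Lemma \ref{quasi} with constant $C\delta'$. We can make $\delta'$ arbitrarily small by choosing $\delta$ and $K$, then $N$, then $\e$. So for every open interval $I\ni\la$, almost surely,
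\begin{equation}\label{lowcount}
\liminf_{\e\to0}\frac{\log\mathcal N_\e(I)}{\log(1/\e)}\ge\vartheta>0 .
\end{equation}
Taking rational $\la$ and $I$ and recalling \eqref{softfill}, we obtain part (b). Letting $\vartheta\to d(1-\gamma_c/\gamma)$ gives the lower bound in part (c).

\subsection{The upper bound in part (c)}

Let $I=[\la_1,\la_2]$ with $\la_1>\la_*$, and let $u$ belong to the corresponding spectral subspace of the compression of $\mathcal H$. Write $u=u'+z$, where $u'=u\one_{\M_\om}$. Since $L_\M z=0$,
\[
\la_1\|u\|^2-\la_2\|u\|\,\|u'\|\le(\mathcal Hu,z)=(Lu,z)\le\la_*\|u\|^2 .
\]
Hence $\|u\|\le C\|u'\|$. Also $\E(u;\R^d)\le\la_2\e^2\|u\|^2$. Suppose we find $n$ linear constraints under which
\begin{equation}\label{goal}
\|u'\|^2\le o(\e^{-2})\,\E(u;\R^d).
\end{equation}
Then $u=0$ under these constraints for small $\e$, and so $\mathcal N_\e(I)\le n$. We obtain the constraints from a dyadic partition in the manner of Birman and Solomyak \cite{BS}.

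Fix $0<s<\gamma_c/\gamma$ and a small $\eta>0$. By Proposition \ref{propB} and Lemma \ref{lemP}, the stationary variables $X_k$ of Appendix \ref{appA} satisfy $\langle X_0^s\rangle<\infty$, and $R$ has all moments. Let $Q_0\supset\e^{-1}S$ be a lattice cube whose side is a power of two and at most $C/\e$. The ergodic theorem and the Borel--Cantelli lemma give, almost surely,
\[
\sum_{k\in3Q_0}X_k^s=O(\e^{-d}),\qquad\max_{i\in Q_0}R_i=o(\e^{-\eta}).
\]

Starting from $Q_0$, divide a cube $Q$ into $2^d$ equal cubes as long as its side is at least $\e^{-\eta}$ and $\sum_{k\in3Q}X_k>t:=\e^{-d+\eta}$. Since $s<1$, every divided cube satisfies $\sum_{k\in3Q}X_k^s>t^s$. There are $O(\log(1/\e))$ generations, and in each of them the cubes $3Q$ have bounded overlap. So the final partition has $O(\e^{-d}t^{-s}\log(1/\e))$ cubes.

On a final cube with $\sum_{k\in3Q}X_k\le t$, impose $\int_{\M_\om\cap Q}u=0$. Lemma \ref{lemP} then gives
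\[
\int_{\M_\om\cap Q}u^2\le C\e^{-2+2\eta/d}\,\E(u;3Q).
\]
Every other final cube consists of at most $\e^{-\eta d}$ unit cells. For each such cell $F$ meeting $\M_\om$, choose a grain $B_F$ meeting $F$ and impose $u_{B_F}=0$. As $a$ is everywhere positive, Jensen's inequality gives $\int_{\M_\om\cap F}u^2\le C\E(u;F\cup B_F)$.

Summation yields \eqref{goal}, with the factor $C\e^{-2+2\eta/d}\log(1/\e)$. Therefore
\[
\mathcal N_\e(I)=O\big(\e^{-d(1-s)-\eta(s+d)}\log(1/\e)\big).
\]
Let $\eta\to0$ and $s\to\gamma_c/\gamma$. This completes the proof of Theorem \ref{th4}. \qed

\appendix

\section{A large-scale Poincar\'e inequality}\label{appA}

Let $Y=[0,1)^d$. A lattice cube is a cube composed of cells $i+Y$, $i\in\Z^d$. Put $q=2d/(d+2)$ and $p=(d+2)/2$. Then $1\le q<2$, $pq=d$ and $q/2+1/p=1$. Write $\varrho_i,R_i,\Pi_i$ for the values of $\varrho,R,\Pi$ at $T_i\om$, and set
\[
X_k=\Big(\sum_{i\in\Z^d:\ |i-k|\le R_i+\sqrt d}\Pi_i^{q/2}\Big)^p,\qquad k\in\Z^d .
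\]

\begin{lemma}\label{lemP}
Suppose that \eqref{loc} holds almost surely.
\begin{itemize}
\item[(i)] If $Q$ is a lattice cube of side $l$ and $R_i\le l$ for all $i\in Q\cap\Z^d$, then
\[
\inf_c\int_{\M_\om\cap Q}|u-c|^2\le C(d,\kappa)\Big(\sum_{k\in3Q}X_k\Big)^{2/d}\E(u;3Q).
\]
\item[(ii)] Under Assumption \ref{as2}, $\langle X_0\rangle<\infty$. If $s>0$ and $\langle\Pi^{sd/2}R^m\rangle<\infty$ for all $m$, then $\langle X_0^s\rangle<\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $U_i$ be the mean of $u$ over $\M_\om\cap B_{\varrho_i}(i)$, and let $t_i^2=\Pi_i\,\E(u;B_{R_i}(i))$. The ball $B_{\varrho_i+1}(i)$ contains $i+Y$. It also contains $B_{\varrho_j}(j)$ if $|i-j|=1$ and $\varrho_j\le\varrho_i$. So \eqref{loc} and Jensen's inequality give
\[
\int_{\M_\om\cap(i+Y)}|u-U_i|^2\le\kappa^{-1}t_i^2,\qquad|U_i-U_j|\le\kappa^{-1}(t_i+t_j)\quad\text{for }|i-j|=1 .
\]
The Poincar\'e--Sobolev inequality $\inf_c\|U-c\|_{\ell^2}\le C\|\nabla U\|_{\ell^q}$ holds on discrete cubes with a constant independent of $l$. It follows from the continuous one by multilinear interpolation. Using also $\|t\|_{\ell^2}\le\|t\|_{\ell^q}$, we get
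\[
\inf_c\int_{\M_\om\cap Q}|u-c|^2\le C\Big(\sum_{i\in Q}t_i^q\Big)^{2/q}.
\]
Let $E_k$ be the part of the integral $\E(u;3Q)$ in which the first variable lies in $k+Y$. As $B_{R_i}(i)\subset3Q$, we have $t_i^2\le\Pi_i\sum_{|k-i|\le R_i+\sqrt d}E_k$. Subadditivity of the power $q/2$ and H\"older's inequality give
\[
\sum_{i\in Q}t_i^q\le\sum_{k\in3Q}E_k^{q/2}X_k^{1/p}\le\E(u;3Q)^{q/2}\Big(\sum_{k\in3Q}X_k\Big)^{1/p},
\]
which proves (i).

(ii) The $i$-th term of the sum defining $X_0^{1/p}$ has $ps$-th moment
\[
\big\langle\Pi^{sd/2}\one_{\{R\ge|i|-\sqrt d\}}\big\rangle\le C(1+|i|)^{-m}\langle\Pi^{sd/2}R^m\rangle .
\]
For $s=1$ use Minkowski's inequality and $m/p>d$. In general take $m$ large, and use Minkowski's inequality if $ps\ge1$ and subadditivity if $ps<1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{poinc}]
For small $\e$, the set $\e^{-1}Q$ lies in a lattice cube $Q'$ with $3Q'\subset\e^{-1}(4Q)$. Since $\langle R^d\rangle<\infty$, the Borel--Cantelli lemma gives $\max_{i\in Q'}R_i=o(1/\e)$. By the ergodic theorem for $\Z^d$, the sum $\e^d\sum_{k\in\e^{-1}(4Q)}X_k$ converges to $(4h)^d\bar X(\om)$, where $\bar X$ is almost surely finite and does not depend on $Q$. Now apply Lemma \ref{lemP}(i) to $Q'$.
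\end{proof}

\section{Local connectivity of Poisson points}\label{appB}

Put $K_d=2^{d+1}+4$. Let $\mathcal G_n$ be the event that $B_n$ contains a point of $\om$, and that any two points of $\om\cap B_{2n}$ are joined by a path in $\om\cap B_{K_dn}$ with steps of length at most $n$.

\begin{lemma}\label{lemB}
Let $d\ge2$. For every $\theta<\rho|B_1|$ one has $P(\mathcal G_n^c)\le C_\theta e^{-\theta n^d}$.
\end{lemma}
\begin{proof}
The first requirement fails with probability $e^{-\rho|B_1|n^d}$. For the second, rescale so that the steps have length at most one and the intensity is $\rho n^d$. Fix a grid of half-open cubes of small diameter $\eta$. Suppose that two points of $\om\cap B_2$ lie in different components $\mathcal C,\mathcal C'$ of the graph on $\om\cap B_{K_d}$. We claim that some union of grid cubes in $B_{K_d}$, of volume at least $|B_1|(1-2\eta)^d$, contains no point of $\om$. The number of such unions does not depend on $n$, so the claim implies the lemma.

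Assume first that one of the components, say $\mathcal C$, lies in $B_{K_d-3}$. Let $E$ be the union of the grid cubes meeting $\mathcal C$. Any other grid cube meeting $E+B_{1-2\eta}$ is empty, because a point in it would be within distance one of $\mathcal C$. By the Brunn--Minkowski inequality, $|E+B_{1-2\eta}|-|E|\ge|B_{1-2\eta}|$, as required.

Otherwise both components meet each of the $2^d$ shells $\{t\le|y|\le t+1\}$, $t=2,4,\dots,2^{d+1}$. The shells are connected and $\dist(\mathcal C,\mathcal C')>1$. So each shell contains a point $y$ with $\dist(y,\mathcal C)=1/2$. The ball $B_{1/2}(y)$ contains no point of $\mathcal C$. It contains no other point of $\om$ either, since it lies within distance one of $\mathcal C$. These $2^d$ balls are disjoint, and the grid cubes inside them have total volume at least $2^d|B_{1/2-\eta}|=|B_1|(1-2\eta)^d$.
\end{proof}

\begin{proposition}\label{propB}
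In the setting of Theorem \ref{th4}, let $\gamma<\infty$. Then \eqref{loc} holds with variables satisfying $\langle\Pi^{sd/2}R^m\rangle<\infty$ for all $m$ and all $s>0$ with $s\gamma<\gamma_c$.
\end{proposition}
\begin{proof}
Let $n$ be the least integer $\ge\sqrt d+2r+1$ for which $\mathcal G_n$ occurs. Put $\varrho=n+r$, $R=(K_d+1)n$ and $\kappa=|B_r|$. The first inequality in \eqref{loc} is clear.

There are at most $Cn^d$ unit cells $F$ meeting $\M_\om\cap B_{\varrho+1}$. For each of them choose a grain $B_F$ meeting $F\cap B_{\varrho+1}$. Its centre lies in $B_{2n}$, and by Jensen's inequality
\[
\int_{\M_\om\cap F}|u-u_{B_F}|^2\le C\,\E(u;B_R).
\]
Join the centres of $B_F$ and $B_{F'}$ by a path as in $\mathcal G_n$ with the fewest steps. Its non-consecutive vertices are more than $n$ apart, so the number of steps is bounded in terms of $d$. Consecutive grains $B',B''$ on the path satisfy
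\[
|u_{B'}-u_{B''}|^2\le|B_r|^{-2}a(n+2r)^{-1}\,\E(u;B_R).
\]
Summing over pairs of cells gives the second inequality in \eqref{loc} with $\Pi=Cn^{2d}/a(n+2r)$. By Lemma \ref{lemB},
\[
\langle\Pi^{sd/2}R^m\rangle\le C\sum_{j\ge1}\exp\Big(\Big(\frac{sd\gamma}{2}-\theta+o(1)\Big)j^d\Big)
\]
for every $\theta<\rho|B_1|=d\gamma_c/2$. If $s\gamma<\gamma_c$, the series converges for $\theta$ close to this value.
\end{proof}

\end{document}
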